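# A short proof of the classification of equivelar toroids with few flag-orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collins and Montero classified the equivelar $(n+1)$-toroids with at most $n$ flag-orbits for $n\ge 4$. We give a short elementary proof of this classification and correct one of its entries: there are no $2$-orbit toroids of type $\{3,3,4,3\}$ or $\{3,4,3,3\}$. The cubic case is reduced to a pigeonhole argument on binary codes, and the other two types are deduced from the cubic case.

## 1 Introduction

Toroids, the quotients of Euclidean tessellations by lattices, are the higher-dimensional analogues of maps on the torus. The regular and chiral maps on the torus are described by Coxeter and Moser [6]. McMullen and Schulte [10, 11] determined the regular toroids of every rank and showed that chirality disappears in higher ranks. Hubard, Orbanić, Pellicer and Weiss [9] classified the equivelar toroids of rank $4$. Collins and Montero [3] then treated the equivelar $(n+1)$-toroids with at most $n$ flag-orbits, for all $n\ge4$. We prove their main theorem in the following form.

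**Theorem 1.** *Let $n\ge4$. The equivelar $(n+1)$-toroids with at most $n$ flag-orbits are those of Table 1. Their lattices are listed in Theorems 5 and 6, and their symmetry types in Theorem 7.*

| Type | Flag-orbits | Toroids |
|---|---|---|
| $\{4,3^{n-2},4\}$ | $1$ | Three families. |
| | $2$ | None for odd $n$. One family for even $n$, in class $2_{\{1,\dots,n-1\}}$. |
| | $2<k<n$ | One family if $n=4$. None if $n\ge5$. |
| | $n$ | Five families, with a common symmetry type. |
| Each of $\{3,3,4,3\}$ and $\{3,4,3,3\}$ | $1$ | Two families. |
| | $2$ | **None.** |
| | $3$ | Two families, with different symmetry types. |
| | $4$ | None. |

*Table 1: Equivelar toroids with few flag-orbits.*

The entry in bold differs from [3, Theorem 1], which lists one family there. That assertion is false: the toroids in question have three flag-orbits and belong to one of the families in the next row (see the end of Section 4). All the other entries are those of [3]. References to [3] are to its arXiv version; we have not compared it with the later journal version.

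The proof in [3] enumerates the subgroups of small index in the vertex stabilizer and then finds the invariant lattices of each one. It uses the classification of subgroups of index $n$ in $S_n$, with a separate analysis of $PGL_2(5)$, and a GAP computation in the group $[3,4,3]$. It also relies on the known results on regular and chiral toroids and on symmetry type graphs. Our proof uses none of these. Its only input is the standard description of the regular tessellations. Lemma 4 replaces the enumeration of subgroups in the cubic case, and a single Coxeter relation replaces the computer calculation.

Several ingredients are borrowed. Lemma 2 is essentially [9, Lemma 6], expressed through the symmetry type graphs of [7]. Subtracting from a lattice vector its image under a sign change is the method of [11, Section 6D] and [3]. In particular, Case 2 in the proof of Theorem 5 is a shortened form of the argument of [3, Lemma 7]. The passage from codes to lattices is Construction A [4], and Lemma 3(1) is well known (see for instance [1]). Finding a short cycle in a subgroup by counting cosets is an idea that goes back to Bochert [2]; see also [8, Section 3.3].

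## 2 Basic notions

### 2.1 Tessellations of the Euclidean space

Isometries act on the right, and $\bar g$ is the linear part of an isometry $g$. We write $e_1,\dots,e_n$ for the standard basis, $E_i$ for the change of sign of the $i$-th coordinate, and $(i\,j)$ for the exchange of two coordinates. Exponents in a vector denote repeated entries.

We need the following standard facts ([5, Table II], [11, Chapter 6]), given in the coordinates of [3]. For $n\ge4$, the regular tessellations of $\mathbb E^n$ are the cubic tessellation $\{4,3^{n-2},4\}$ and, when $n=4$, the dual pair $\{3,3,4,3\}$, $\{3,4,3,3\}$. The symmetry group $G$ of such a tessellation $\mathcal U$ acts freely and transitively on flags. It is generated by reflections $R_0,\dots,R_n$, where $R_i$ sends a base flag $\Phi$ to its $i$-adjacent flag $\Phi^i$. Let $W=\bar G$, and let $T$ be the lattice of translation vectors of $G$.

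* For $\{4,3^{n-2},4\}$ we have $T=\mathbb Z^n$, and $W$ is the group $B$ of signed permutations. Here $\bar R_0=E_1$, $R_i=(i\ \ i{+}1)$ for $0<i<n$, and $R_n=E_n$.
* For $\{3,3,4,3\}$, the lattice $T$ consists of the vectors in $\mathbb Z^4$ whose coordinates all have the same parity. The group $W=\langle R_1,\dots,R_4\rangle$ is the symmetry group of the $24$-cell with vertices $\pm2e_i$ and $(\pm1,\pm1,\pm1,\pm1)$, so it contains $B$. Here $\bar R_0=E_1$, $R_2=E_4$, $R_3=(3\,4)$ and $R_4=(2\,3)$, while $R_1$ is the linear reflection exchanging $(2,0,0,0)$ and $(1,1,1,1)$. We have $(R_1R_2)^3=1$.
* The dual $\{3,4,3,3\}$ has the same $G$, $W$ and $T$, with the generators in reverse order.

### 2.2 Equivelar toroids

A sublattice $\Lambda\subseteq T$ of rank $n$, regarded as a group of translations, induces the *equivelar $(n+1)$-toroid* $\mathcal U/\Lambda$. Its flags are the $\Lambda$-orbits of flags of $\mathcal U$. Its automorphism group is $P/\Lambda$, where $P=\{g\in G:\Lambda\bar g=\Lambda\}$ is the normalizer of $\Lambda$ in $G$. Two toroids $\mathcal U/\Lambda$ and $\mathcal U/\Lambda'$ are *isomorphic* when $\Lambda'$ lies in the orbit $\Lambda W$.

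The *symmetry type graph* has the flag-orbits as its vertices. For each flag $\Psi$, an edge labeled $i$ joins the orbits of $\Psi$ and $\Psi^i$; it is a semi-edge if these orbits coincide. A $2$-orbit toroid is in *class $2_I$* if $I$ is the set of labels of the semi-edges.

**Lemma 2.** *The flag-orbits of $\mathcal U/\Lambda$ correspond bijectively to the lattices in $\Lambda W$. Under this correspondence, the edge labeled $i$ joins $\Lambda'$ to $\Lambda'\bar R_i$.*

*Proof.* Each flag of $\mathcal U$ is $\Phi g$ for a unique $g\in G$, so the flag-orbits of the toroid correspond to the cosets $gP$. The map $gP\mapsto\Lambda\bar g^{-1}$ is a bijection from these cosets onto $\Lambda W$. The flag $(\Phi g)^i=\Phi R_ig$ is sent to $\Lambda\bar g^{-1}\bar R_i$. ∎

It therefore remains to find the sublattices of $T$ with at most $n$ images under $W$.

## 3 Few-orbit cubic toroids

### 3.1 Binary codes

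Let $\mathbb F$ be the field with two elements. A *code* is a subspace of $\mathbb F^n$, and the *weight* of a word is its number of non-zero entries. A code is *full* if no coordinate vanishes identically on it, and *symmetric* if $S_n$ preserves it. Let $\mathrm{Rep}_n=\{(0^n),(1^n)\}$, and let $\mathrm{Ev}_n$ be the code of all words of even weight. In length $4$ we also need
$$Q_j=\langle (1^4),\,e_1+e_j\rangle,\qquad j=2,3,4.$$
These three codes are self-dual and form one orbit of $S_4$. Throughout, $S_{n-1}$ denotes the stabilizer of the last coordinate.

**Lemma 3.** *Let $n\ge4$.*

1. *The symmetric codes are $0$, $\mathrm{Rep}_n$, $\mathrm{Ev}_n$ and $\mathbb F^n$.*
2. *The full codes preserved by $S_{n-1}$ are $\mathrm{Rep}_n$, $\mathrm{Ev}_n$, $\mathbb F^n$, $\mathrm{Rep}_{n-1}\oplus\mathbb F$ and $\mathrm{Ev}_{n-1}\oplus\mathbb F$.*

*Proof.* Let $C$ be preserved by all permutations of the first $m$ coordinates. If some $x\in C$ has $x_i\ne x_j$ with $i,j\le m$, then $C$ contains $x+x(i\,j)=e_i+e_j$, and hence contains $\mathrm{Ev}_m\oplus0$. For $m=n$ this gives (1).

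For $m=n-1$ it shows that $C\subseteq\mathrm{Rep}_{n-1}\oplus\mathbb F$ or $C\supseteq\mathrm{Ev}_{n-1}\oplus0$. The first of these two codes has dimension $2$ and the second has codimension $2$. Each alternative thus leaves five codes, and the full ones are those listed. ∎

The next lemma is the main step.

**Lemma 4.** *Let $n\ge4$, and let $H\le S_n$ have index at most $n$.*

1. *If $H$ is intransitive, then it is the stabilizer of a coordinate, and so has index $n$.*
2. *If $H$ is transitive and preserves a code $C$, then either $C$ is symmetric, or $n=4$ and $C$ is one of the $Q_j$.*

*Proof.* Anything preserved by $H$ has at most $n$ images under $S_n$.

(1) An orbit of $H$ of size $m<n$ has $\binom nm$ images, so $m$ is $1$ or $n-1$. Hence $H$ lies in the stabilizer of a coordinate, and comparing indices gives equality.

(2) Two of the $n+1$ permutations
$$1,\quad(1\,2),\quad(1\,3),\quad\dots,\quad(1\,n),\quad(1\,2\,3)$$
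lie in the same coset of $H$. Their quotient $\sigma\in H$ is a cycle of length $2$, $3$ or $4$. For $x\in C$, the word $x+x\sigma\in C$ has even weight and vanishes outside this cycle. If it never has weight $2$, then every $x\in C$ is constant along the cycle or, when the length is $4$, alternates along it. In that case two fixed coordinates agree in all words of $C$.

Thus $C$ or $C^\perp$ contains a word of weight $2$. The hypothesis and the conclusion are unchanged on replacing $C$ by $C^\perp$, so we may assume that $C$ does.

Write $i\sim j$ if $e_i+e_j\in C$. This equivalence relation is preserved by the transitive group $H$, so its classes have a common size $b\ge2$. If $b=n$, then $C\supseteq\mathrm{Ev}_n$ and $C$ is symmetric.

Suppose that $b<n$. The images of the partition into classes are all the partitions into blocks of size $b$. If $b\ge3$, then $n\ge2b\ge 6$ and there are at least $\binom{n-1}{b-1}\ge\binom{n-1}{2}>n$ of them. If $b=2$, there are $(n-1)(n-3)\cdots1$ of them, which is more than $n$ unless $n=4$.

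So $n=4$, and we may take the classes to be $\{1,3\}$ and $\{2,4\}$. Then $C\supseteq Q_3$. The other cosets of $Q_3$ are represented by $e_1$, $e_2$ and $e_1+e_2$. The last of these is not in $C$, because $1\not\sim2$. If $C$ contained $e_1$ or $e_2$, transitivity would give $C=\mathbb F^4$ and $b=4$. Hence $C=Q_3$. ∎

### 3.2 The lattices

Write $B=N\rtimes S_n$, where $N=\langle E_1,\dots,E_n\rangle$. We identify $N$ with $\mathbb F^n$, so that its subgroups are codes. For a full code $C$ and a vector $a$ of positive integers, put
$$L(C)=\{x\in\mathbb Z^n: x\bmod 2\in C\},\qquad L(C,a)=\{(a_1x_1,\dots,a_nx_n):x\in L(C)\}.$$
The lattice $L(C,a)$ determines $a$, since $a_i$ is the greatest common divisor of its $i$-th coordinates, and therefore it also determines $C$. It is preserved by $N$, because $L(C)\supseteq 2\mathbb Z^n$. Consequently:

$(\ast)$ *The stabilizer of $L(C,a)$ in $B$ is $N\rtimes H$, where $H$ consists of the permutations preserving both $C$ and $a$.*

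For even $n$, let
$$\Lambda_0=2L(\mathrm{Ev}_n)+\mathbb Z\,(1^n),\qquad \Lambda_1=2L(\mathrm{Ev}_n)+\mathbb Z\,(1^{n-1},-1).$$
Both contain $2L(\mathrm{Ev}_n)$ with index $2$. Their remaining vectors are those with all coordinates odd and with coordinate sum congruent to $n$ and to $n+2$ modulo $4$, respectively. So each permutation preserves $\Lambda_0$ and $\Lambda_1$, and each $E_i$ exchanges them. (For $n=4$ these are the lattices so named in [3]. For $n>4$ the bases printed there generate proper sublattices, and $2L(\mathrm{Ev}_n)$ must be added.)

**Theorem 5.** *Let $n\ge4$. Up to isomorphism, the toroids of type $\{4,3^{n-2},4\}$ with at most $n$ flag-orbits are induced by the following lattices, where $s$ and $d$ are positive integers.*

1. *One orbit: $sL(C)$, with $C\in\{\mathrm{Rep}_n,\mathrm{Ev}_n,\mathbb F^n\}$.*
2. *Two orbits, for even $n$ only: $s\Lambda_1$.*
3. *Three orbits, for $n=4$ only: $sL(Q_3)$.*
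4. *$n$ orbits: $L(C,(s^{n-1},d))$, where either $C\in\{\mathrm{Rep}_n,\mathrm{Ev}_n,\mathbb F^n\}$ and $s\ne d$, or $C\in\{\mathrm{Rep}_{n-1}\oplus\mathbb F,\ \mathrm{Ev}_{n-1}\oplus\mathbb F\}$. These lattices have stabilizer $N\rtimes S_{n-1}$.*

*Proof.* By $(\ast)$ and the description of $\Lambda_0$ and $\Lambda_1$, the listed lattices have the stated numbers of images, and no two of them lie in the same $B$-orbit. In (4), the last coordinate is singled out either by $s\ne d$ or by the fact that $e_n$ is the only word of weight $1$ in $C$.

Conversely, let $\Lambda\subseteq\mathbb Z^n$ have at most $n$ images. Let $K$ be its stabilizer in $B$, let $K_0=K\cap N$, and let $H$ be the image of $K$ in $S_n$. Then
$$[N:K_0]\,[S_n:H]=[B:K]\le n.$$
Let $a_i$ be the greatest common divisor of the $i$-th coordinates of the vectors of $\Lambda$. The group $H$ preserves $a=(a_1,\dots,a_n)$. Dividing the $i$-th coordinate by $a_i$, for every $i$, turns $\Lambda$ into a lattice $L\subseteq\mathbb Z^n$ on which each coordinate takes the value $1$. The sign changes preserving $L$ are again those in $K_0$.

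*Case 1: $K_0=N$.* Taking $x\in L$ with $x_i=1$ gives $2e_i=x-xE_i\in L$. Hence $L=L(C)$ for a full code $C$, and $\Lambda=L(C,a)$. By $(\ast)$, the group $H$ is the stabilizer of the pair $(C,a)$.

If $H$ is transitive, then $a$ is constant, and Lemmas 4(2) and 3(1) give (1) or (3). Otherwise, by Lemma 4(1), we may assume that $H=S_{n-1}$. Then $a=(s^{n-1},d)$, and $C$ is one of the five codes of Lemma 3(2). Since $H\neq S_n$, we have $s\ne d$ when $C$ is symmetric. This gives (4).

*Case 2: $K_0\ne N$.* Now $[S_n:H]\le n/2$. By Lemma 4(1), the group $H$ is transitive, so $\Lambda=sL$ for some $s$. Since $K_0$ is normal in $K$ and $N$ is abelian, $H$ preserves the code $K_0$. This code is not a $Q_j$, because those have $3>4/2$ images. It is therefore symmetric by Lemma 4(2). As $1<[N:K_0]\le n<2^{n-1}$, it follows that $K_0=\mathrm{Ev}_n$.

No vector $2e_i$ lies in $L$, for otherwise $xE_i=x-2x_ie_i\in L$ for all $x\in L$, and $E_i\in K_0$. On the other hand, for $x\in L$ and distinct $i,j,l$, the lattice $L$ contains
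$$u_{ij}=x-xE_iE_j=2x_ie_i+2x_je_j\qquad\text{and}\qquad u_{ij}+u_{il}-u_{jl}=4x_ie_i .$$
Hence $4\mathbb Z^n\subseteq L$. If $x_i$ were odd and $x_j$ even, reducing $u_{ij}$ modulo $4\mathbb Z^n$ would put $2e_i$ in $L$. So the coordinates of each vector of $L$ all have the same parity.

Fix $x\in L$ with odd coordinates. Its vectors $u_{ij}$ show that $L$ contains every $2e_i+2e_j$, and so contains $2L(\mathrm{Ev}_n)$. This lattice has index $2$ in $2\mathbb Z^n$, and $2e_1\notin L$, so $L\cap2\mathbb Z^n=2L(\mathrm{Ev}_n)$. Thus
$$L=2L(\mathrm{Ev}_n)+\mathbb Zx .$$
Moreover, $2x\in2L(\mathrm{Ev}_n)$, which forces $n$ to be even. Therefore $L$ is $\Lambda_1$ or its image $\Lambda_0$, and we obtain (2). ∎

## 4 Few-orbit toroids of type $\{3,3,4,3\}$ and $\{3,4,3,3\}$

In this section $n=4$, $T=L(\mathrm{Rep}_4)$ and $W=\langle R_1,\dots,R_4\rangle\supseteq B$. The lattice $T'=2L(\mathrm{Ev}_4)$ consists of the vectors of $T$ whose squared length is divisible by $8$. So $W$ preserves each member of the chain
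$$T\supset T'\supset2T .$$
Both successive quotients are Klein four-groups, so each step has exactly three intermediate lattices, which $W$ permutes. These are
$$\Omega_1=\{2\mathbb Z^4,\ \Lambda_0,\ \Lambda_1\}\qquad\text{and}\qquad\Omega_2=\{2L(Q_2),\ 2L(Q_3),\ 2L(Q_4)\}.$$

The group $B$ is transitive on $\Omega_2$. In $\Omega_1$, the reflection $R_2=E_4$ exchanges $\Lambda_0$ and $\Lambda_1$. The reflection $R_1$ exchanges $2\mathbb Z^4$ and $\Lambda_0$, since it exchanges $(2,0,0,0)$ and $(1,1,1,1)$. Hence $\Omega_1$ and $\Omega_2$ are orbits of $W$.

We also note a consequence of the relations $R_1^2=(R_1R_2)^3=1$:

$(\ast\ast)$ *If $R_2$ acts trivially on an orbit of $W$, then so does $R_1$.*

**Theorem 6.** *Up to isomorphism, the toroids of type $\{3,3,4,3\}$ or $\{3,4,3,3\}$ with at most four flag-orbits are induced by the following lattices, where $s$ is a positive integer.*

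1. *One orbit: $sT$ and $sT'$.*
2. *Three orbits: $2s\mathbb Z^4$ and $2sL(Q_3)$.*

*In particular, no toroid of these types has exactly two or exactly four flag-orbits.*

*Proof.* We have just found the $W$-orbits of these lattices. Conversely, let $\Lambda\subseteq T$ have at most four images under $W$. Then it has at most four images under $B$, so Theorem 5 applies to it.

The lattices $s\mathbb Z^4$, $sL(\mathrm{Ev}_4)$ and $sL(Q_j)$ lie in $T$ only when $s$ is even. So in cases (1)–(3) of Theorem 5, the lattice $\Lambda$ is an integer multiple of $T$, of $T'$, or of a member of $\Omega_1\cup\Omega_2$, as required.

In case (4), the four images of $\Lambda$ under $B$ form the whole orbit $\Lambda W$. All four are preserved by $R_2\in N$, and hence by $R_1$, by $(\ast\ast)$. One of them is preserved by the permutations of the last three coordinates, and hence also by $R_3$ and $R_4$. This lattice is fixed by $W$, which is impossible in an orbit of size four. ∎

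**Remark.** In [3, Section 4.1] the lattices $s\Lambda_1$ are said to induce $2$-orbit toroids, on the grounds that $R_1R_2$ preserves $\Lambda_1$. It does not, since it sends $(1,1,1,-1)\in\Lambda_1$ to $(1,1,1,1)\notin\Lambda_1$. In fact $s\Lambda_1=(2s\mathbb Z^4)R_1R_2$, so these toroids are isomorphic to the $3$-orbit toroids induced by $2s\mathbb Z^4$.

## 5 Symmetry type of few-orbit toroids

A regular toroid has a one-vertex graph. By Lemma 2, the other graphs are read off from the action of the $\bar R_i$ on the orbits found above. In the diagrams, each label not shown at a vertex is a semi-edge at that vertex.

**Theorem 7.** *The non-regular toroids of Theorems 5 and 6 have the following symmetry type graphs.*

| Type | Lattices | Graph |
|---|---|---|
| $\{4,3^{n-2},4\}$ | $s\Lambda_1$ | $\bullet\overset{0,\,n}{=\!=\!=}\bullet$ |
| $\{4,3,3,4\}$ | $sL(Q_3)$ | $\bullet\overset{2}{-\!\!\!-\!\!\!-}\bullet\overset{1,\,3}{=\!=\!=}\bullet$ |
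| $\{4,3^{n-2},4\}$ | Theorem 5(4) | $\bullet\overset{1}{-\!\!\!-\!\!\!-}\bullet\overset{2}{-\!\!\!-\!\!\!-}\cdots\overset{n-1}{-\!\!\!-\!\!\!-}\bullet$ |
| $\{3,3,4,3\}$ | $2s\mathbb Z^4$ | $\bullet\overset{1}{-\!\!\!-\!\!\!-}\bullet\overset{0,\,2}{=\!=\!=}\bullet$ |
| $\{3,3,4,3\}$ | $2sL(Q_3)$ | $\bullet\overset{4}{-\!\!\!-\!\!\!-}\bullet\overset{3}{-\!\!\!-\!\!\!-}\bullet$ |

*For type $\{3,4,3,3\}$, each label $i$ in the last two graphs is replaced by $4-i$.*

*Proof.* Each $E_i$ exchanges $\Lambda_0$ and $\Lambda_1$, while permutations preserve both. This gives the first row. Together with the action of $R_1$ on $\Omega_1$ found in Section 4, it also gives the fourth.

Sign changes preserve every $L(Q_j)$. The transposition $(2\,3)$ exchanges $Q_2$ and $Q_3$, while $(1\,2)$ and $(3\,4)$ both exchange $Q_3$ and $Q_4$. This gives the second row. It gives the fifth as well, because $R_1$ acts trivially on $\Omega_2$ by $(\ast\ast)$.

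In the third row the stabilizer is $N\rtimes S_{n-1}$. So $B$ permutes the $n$ images of the lattice as it permutes the coordinate axes, and the graph is the path shown. Finally, duality reverses the order of the generators. ∎

The last row differs from the graph assigned to that family in [3, Section 5.2], but the two non-cubic $3$-orbit families still have different symmetry types. The cubic $2$-orbit toroids are in class $2_{\{1,\dots,n-1\}}$, and the five $n$-orbit families share one graph. Together with Theorems 5 and 6, this proves Theorem 1.
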